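# Elastic distances between closed surfaces, the area measure and the enclosed volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartman, Bauer and Klassen proved that the Square Root Normal Field (SRNF) distance between unparametrized surfaces depends only on their area measures on $S^2$. The SRNF ignores shearing, whereas the general first order elastic metrics penalize the full differential of a deformation. We determine when the geodesic distances of these metrics vanish. In every genus, two smooth closed surfaces are at elastic distance zero if and only if one can be deformed into the other with arbitrarily small variation of the area measure and the enclosed volume. For star-shaped surfaces this gives a complete classification: the distance vanishes if and only if the area measures and the volumes agree. The proof cuts a surface into small triangles and rearranges them with the help of a small, reusable auxiliary surface.

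## 1. Introduction

This article concerns the distances that are used in mathematical shape analysis to compare surfaces in $\mathbb R^3$. We ask what these distances remember about a closed surface once its parametrization and position have been factored out. We begin with the two lines of work that lead to this question.

**Elastic metrics on surfaces:** Jermyn, Kurtek, Klassen and Srivastava [14] introduced Riemannian metrics on the space of immersions that measure shearing, stretching and bending. Su, Bauer, Preston, Laga and Klassen [24] embedded them in a four parameter family, whose basic member is the Dirichlet energy $\int|dX|^2\,dA$ of the deformation field $X$. For this member the geodesic distance separates *parametrized* surfaces up to translation [3], see also [6]. For *unparametrized* surfaces, the $L^2$ metric has vanishing distance [19], and Sobolev metrics with both a zeroth and a first order term separate shapes [1]. The latter proof bounds the volume swept out by a path. It does not apply to the elastic metrics, which have no zeroth order term.

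**Area measures:** The SRNF belongs to a degenerate member of this family. Klassen and Michor [15] found different closed surfaces with the same SRNF. The SRNF shape distance was then identified with the Wasserstein Fisher Rao (WFR) distance between area measures, first for piecewise linear (PL) surfaces [2] and then, by Hartman, Bauer and Klassen [10], for Lipschitz surfaces. In particular it cannot distinguish a smooth spherical surface from a convex one. It is natural to blame the missing shear term, and to expect that the full elastic metrics behave differently.

### 1.1. Contributions of the article

We show that most of the degeneracy survives. An elastic metric with positive weights controls the area measure and one further number, the enclosed volume. Our first main result, Theorem 3.1, gives the converse in every genus. The distance between two smooth closed surfaces vanishes exactly when they are joined by deformations along which these two quantities are arbitrarily close to constant. The amount of shearing and bending in these deformations plays no role.

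Our second main result, Theorem 4.1, shows that such deformations always exist between star-shaped surfaces with the same invariants. On this class the elastic distance is therefore a function of the two area measures and the two volumes. Moreover, star-shaped surfaces of bounded area form a totally bounded set.

The mechanism is as follows. Points have zero capacity on a surface, so a branch point can be moved at arbitrarily small cost. This lets a surface trade a small patch with a small bubble, which can then carry the patch anywhere. Creating a bubble has a cost, but the same bubbles can be reused as long as the area measure and the volume hardly change.

Concentrated motions of this kind are familiar from vanishing distance results [13, 19]. The bookkeeping is modelled on translational scissors congruence [9], and the control of the volume is Wente's inequality [25].

Two questions remain open. We do not know whether equality of the two invariants suffices for all closed surfaces in a regular homotopy class. Also, when one of the weights is zero, as in [14], we prove only that our conditions are sufficient for distance zero.

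## 2. Preliminaries

### 2.1. Elastic metrics

Let $M$ be a closed, connected, oriented surface, and let $\operatorname{Imm}$ be the space of smooth immersions $f:M\to\mathbb R^3$. For $X:M\to\mathbb R^3$ write $dX=df\circ B+n_f\otimes\alpha$. Split $B$ into its trace-free symmetric part $B_0$, its scalar part $B_1$ and its skew part $B_2$. The elastic metrics of [24] are
$$G_f(X,X)=\int_M\big(a|B_0|^2+b|B_1|^2+c|\alpha|^2+d|B_2|^2\big)\,dA_f ,\qquad a,b,c,d\ge0 .$$
The shape distance $\operatorname{dist}_G(f,g)$ is the infimum of the lengths of paths in $\operatorname{Imm}$ from $f$ to $g\circ\varphi$, with $\varphi\in\operatorname{Diff}_+(M)$. Translations have length zero.

If all weights equal one, then $G_f(X,X)=\|X\|_f^2:=\int|dX|^2dA_f$, and we write $\operatorname{dist}$ for the distance. This metric dominates a multiple of every $G$, and it is equivalent to $G$ when all weights are positive. It is therefore the only metric we need to consider.

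### 2.2. Area measure and volume

A Lipschitz map $f:M\to\mathbb R^3$ has the vector area form $\omega_f=f_x\times f_y\,dx\,dy$. Its *area measure* $\mu_f$ is the image of $|\omega_f|$ under the unit normal, and its *volume* is $V_f=\frac13\int f\cdot\omega_f$. The measure $\mu_f$ has barycenter zero, and its mass is the area $A_f$. The isoperimetric inequality [7] gives $|V_f|\le CA_f^{3/2}$.

Weak convergence of finite measures on $S^2$ is metrized by $\operatorname{WFR}$ [16], and also by the norm
$$\|m\|_*=\sup\Big\{\int\psi\,dm:\ |\psi|\le1,\ \operatorname{Lip}\psi\le1\Big\}.$$
For a nonempty compact convex set $L$ with support function $h_L$, put $A_L(f)=\int h_L\,d\mu_f$. This number is nonnegative and does not change when $L$ is translated. We write $m\preceq_\eta\mu$ if
$$\int h_L\,dm\le\int h_L\,d\mu+\eta\qquad\text{for all $L$ in the unit ball.}$$
This holds in particular when $\|m-\mu\|_*\le\eta$.

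**Lemma 2.1.** *Along a path $f_t$ of length $l$ in $\operatorname{Imm}$,*
$$\operatorname{WFR}(\mu_{f_t},\mu_{f_0})\le l,\qquad |V_{f_t}-V_{f_0}|\le C\big(A_{f_0}^{1/2}+l\big)^2\,l .$$

*Proof.* The SRNF $q_t$ of $f_t$ satisfies $\|\dot q_t\|_{L^2}^2=\int(\frac14(\operatorname{tr}B)^2+|\alpha|^2)\,dA\le\|\dot f_t\|_{f_t}^2$. The map from SRNFs to area measures is $1$-Lipschitz [10, Section 3]. This gives the first estimate, and also $A_{f_t}^{1/2}\le A_{f_0}^{1/2}+l$.

In the conformal structure of $f_t$, the cubic form $V$ satisfies $|V_F|\le C(\int|dF|^2)^{3/2}$ for all $F$. Since $\int|df_t|^2=2A_{f_t}$, polarization yields $|\frac d{dt}V_{f_t}|\le CA_{f_t}\|\dot f_t\|_{f_t}$. ∎

### 2.3. Classical results

We use the following theorems.

- **Minkowski** [20]. A finitely supported measure on $S^2$ with barycenter zero, not carried by a great circle, is the area measure of a convex polytope.
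- **Wulff** [8]. For a convex body $L$, the sets of finite perimeter that minimize $A_L^{3/2}/V$ are exactly the translates of positive multiples of $L$.
- **Smale–Hirsch** [12, 23]. For immersions of a compact surface into a $3$-manifold, restriction to the boundary germ has the covering homotopy property. Immersions with a given boundary germ form a space weakly equivalent to the corresponding space of bundle monomorphisms. We also use the analogous statements for plane curves. Recall that $\pi_1SO(3)=\mathbb Z/2$ and $\pi_2SO(3)=0$.
- **Regularity** [4, 7a, 21]. Let $L\subset\mathbb R^3$ be smooth and uniformly convex, with $0$ in its interior. Consider sets $\Omega$ with $A_L(\Omega)\le A_L(F)+\Lambda|\Omega\triangle F|$ for all perturbations $F$ compactly supported in a fixed open set. In that open set they have $C^{1,\alpha}$ boundary without singular points. By compactness and $\varepsilon$-regularity, the interior estimates depend only on $L$ and $\Lambda$.

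## 3. The elastic distance between closed surfaces

The goal of this section is the following characterization.

**Theorem 3.1.** *Let $G$ be an elastic metric with positive weights and let $f,g\in\operatorname{Imm}$. The following are equivalent.*

*(a) $\operatorname{dist}_G(f,g)=0$.*

*(b) For every $\eta>0$ there is a regular homotopy $f_t$ from $f$ to a reparametrization of $g$ with*
$$\operatorname{WFR}(\mu_{f_t},\mu_f)+|V_{f_t}-V_f|\le\eta\quad\text{for all }t.$$

*(c) $\mu_f=\mu_g$, and for every $\eta>0$ some reparametrization of $g$ is regularly homotopic to $f$ and is joined to $f$ by a continuous path $f_t$ in $C^1(M,\mathbb R^3)$ with $\mu_{f_t}\preceq_\eta\mu_f$ and $|V_{f_t}-V_f|\le\eta$.*

*The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) hold for all nonnegative weights.*

The maps in (c) need not be immersions. We will deduce the theorem from a uniform statement.

**Proposition 3.2.** *Given a finite measure $\mu$ on $S^2$, $v\in\mathbb R$ and $\varepsilon>0$, there is $\eta>0$ with the following property. Let $f,g\in\operatorname{Imm}$ be regularly homotopic, with $\|\mu_f-\mu\|_*\le\eta$ and $\|\mu_g-\mu\|_*\le\eta$. If they are joined by a continuous path in $C^1(M,\mathbb R^3)$ with $\mu_{f_t}\preceq_\eta\mu$ and $|V_{f_t}-v|\le\eta$, then $\operatorname{dist}(f,g)\le\varepsilon$.*

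We first establish this for PL maps, through a sequence of lemmas, and return to smooth immersions in Section 3.4.

### 3.1. Moves of zero cost

Fix a smooth triangulation of $M$. A PL map $M\to\mathbb R^3$ is *nondegenerate* if it has rank two on every triangle. For such maps let $d_{\rm PL}(P,P')$ be the infimum of the lengths of piecewise linear paths of nondegenerate maps from $P$ to $P'\circ\varphi$. Here $\varphi$ is a PL homeomorphism *isotopic to the identity*, and arbitrary subdivisions are allowed.

Consider a triangle with edge vectors $x,y$, along which $X$ has increments $X_x,X_y$. Its contribution to $\|X\|^2$ is
$$\frac{|X_x\otimes y-X_y\otimes x|^2}{2|x\times y|}.\tag{3.1}$$

**Lemma 3.3.** *Let $P,P'$ be nondegenerate and affine on a triangulation with $m$ triangles, with edges of length at most $R$. If $|P-P'|\le\eta\le R$, then $d_{\rm PL}(P,P')\le Cm\sqrt{R\eta}$.*

*Proof.* Choose the vertices of $P''$ independently and uniformly in the $\eta$-balls around those of $P$. Join $P$ and $P'$ to $P''$ by straight segments. Degenerate triangles have codimension two, so almost surely both segments avoid them.

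At time $t$ each vertex is uniformly distributed in a ball of radius $t\eta$. By (3.1), the speed of a triangle is at most
$$C\eta\Big[\big(|x|/\operatorname{dist}(y,\mathbb Rx)\big)^{1/2}+\big(|y|/\operatorname{dist}(x,\mathbb Ry)\big)^{1/2}\Big].$$
Its expectation is at most $C\eta\sqrt{R/(t\eta)}$. Sum over the triangles and integrate in $t$. ∎

Thus $d_{\rm PL}$ extends by continuity to all PL maps. We write $p\approx p'$ if $d_{\rm PL}(p,p')=0$.

We may *blow up* a point to a disc on which the map is constant, or a polygonal path to a band across which the map is constant. These operations are uniform limits of reparametrizations with a bounded number of triangles. By Lemma 3.3 they preserve the class under $\approx$.

**Lemma 3.4.** *Let $p_t=p_0+tX$. Suppose that on each triangle the kernel of $dp_t$ does not depend on $t\in(0,1)$. Then $d_{\rm PL}(p_0,p_1)$ is at most the length of $p_t$, computed on the triangles of rank two only.*

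*Proof.* By continuity we may restrict $t$ to a compact subinterval of $(0,1)$. Consider $p_t+\epsilon w$ with $w$ generic. Triangles of rank zero contribute nothing, since $X$ is constant on them.

On a triangle of rank one, use a basis adapted to the kernel. Then $x=a_t+\epsilon w_1$, $y=\epsilon w_2$ and $X_y=0$, where $a_t\neq0$ moves along a line. For generic $w_2$ we have $|x\times y|\ge c\epsilon$, so (3.1) is $O(\epsilon)$. Let $\epsilon\to0$. ∎

The next lemma contains the basic effect.

**Lemma 3.5.** *Let $\gamma:\mathbb R/\mathbb Z\to\mathbb R^3$ be a closed polygon and $N\subset M$ a compact polyhedral subsurface. Suppose that $p=p'$ outside $N$, and that on $N$*
$$p=\gamma\circ u,\qquad p'=\gamma\circ(u+\phi),$$
*where $u:N\to\mathbb R/\mathbb Z$ and $\phi:N\to\mathbb R$ are PL and $\phi|_{\partial N}=0$. Then $p\approx p'$.*

*Proof.* We start with a model case. One vertex, the center, has the value $te$ with $0<t<1$ and $e\in\mathbb R^3\setminus\{0\}$. Each of its neighbors has the value $0$ or $e$. We claim that the class of the map does not depend on $t$.

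Call a triangle of the star *mixed* if its two outer values differ. Subdivide each mixed triangle at an interior point with value $e/2$, and move this value to $z=e/2+\epsilon e'$, where $e'\perp e$ is a unit vector. By Lemma 3.3 it suffices to treat these modified maps for each fixed $\epsilon>0$. In every mixed triangle, the two pieces adjacent to the center now map homeomorphically onto the plane triangle $T$ with vertices $0,e,z$. The remaining triangles at the center map into the base $[0,e]$.

Fix a compact interval of values of $t$, and fix $\kappa>0$. Points have zero capacity in the plane. Hence there is a PL function $\chi$ on the plane of $T$ with $\chi(0)=1$ and $\int|\nabla\chi|^2\le\kappa$, whose support is so small that $\chi(\cdot-te)$ vanishes on the two upper sides of $T$. For small $s$, the map
$$\psi_s(x)=x+s\,\chi(x-te)\,e$$
is a homeomorphism of $T$ whose derivative is within $\frac12$ of the identity.

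Compose our map with $\psi_s$ on all triangles adjacent to the center. By Lemma 3.4 this costs at most $Cs\sqrt\kappa$. The result is a reparametrization of the modified map with parameter $t+s$. Indeed, this is clear on the pieces that cover $T$, and on the other triangles the reparametrization can be chosen to take level lines to level lines. The admissible step $s$ does not depend on $t$, so the total cost is at most $C\sqrt\kappa$. This proves the claim.

In the general case we change $u$ at one interior vertex at a time. On the star of this vertex $u$ lifts to a real function, with a varying value $t$ at the center. Let $Z\subset\mathbb R$ consist of the values at the neighbors and the corners of $\gamma$. By Lemma 3.3 the class depends continuously on $t$, so we may assume that $t$ lies between consecutive points $t_0<t_1$ of $Z$.

Cut the star along the levels $u\in Z$. Neither the combinatorial type nor the values at the new vertices depend on $t$. The piece $\{t_0\le u\le t_1\}$ is a cone from the center over a polygon whose vertices have the values $t_0$ and $t_1$, and $\gamma$ is affine on $[t_0,t_1]$. This is the model case. ∎

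The lemma also applies to a polygonal arc and real valued $u$, since an arc can be traversed forth and back.

For a PL sphere $S:S^2\to\mathbb R^3$, let $p+S$ be the connected sum of $p$ with a translate of $S$ along an annulus on which the map is constant. We regard it as a map of $M$ and call $S$ a *bubble*. If $\alpha,\beta$ are PL discs with the same boundary loop, let $\langle\alpha,\beta\rangle$ be the sphere formed by $\alpha$ and the reverse of $\beta$. We call $\langle\alpha,\alpha\rangle$ the *double* of $\alpha$.

**Lemma 3.6.**

*(i) Up to $\approx$, the map $p+S$ does not depend on the points of attachment.*

*(ii) $d_{\rm PL}(p,\,p+S_1+\dots+S_k)^2\le2\sum_iA_{S_i}$.*

*(iii) If $p'$ arises from $p$ by replacing a disc $\alpha$ by $\alpha'$, then $p+\langle\alpha',\beta\rangle\approx p'+\langle\alpha,\beta\rangle$.*

*(iv) As a bubble, the double of a triangulated disc is equivalent to the sum of the doubles of its triangles.*

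*Proof.* (i) It suffices to move a point of attachment along an edge. By Lemma 3.4 we can translate $S$ by the edge vector at no cost, stretching the connecting annulus into a segment. Now blow up the edge. In the two maps to be compared, the bubble is surrounded by an annulus that maps into this segment, with the same boundary values. Lemma 3.5 applies.

(ii) Scale all bubbles simultaneously to points and use Lemma 3.4.

(iii) Let $\gamma$ be the common boundary loop. Blow it up to an annulus in both summands, and form the connected sum between these annuli. Each side of (iii) then contains a disc with three smaller discs inside, which carry $\alpha$, $\alpha'$ and the reverse of $\beta$. After an isotopy the three discs are the same on both sides.

On their complement $N$ the two maps are $\gamma\circ u$ and $\gamma\circ u'$, with $u=u'$ on $\partial N$. The obstruction to lifting $u'-u$ to a real function vanishing on $\partial N$ consists of three winding numbers, along arcs from the holes to the outer boundary. A Dehn twist around a hole changes the corresponding number by $\pm1$ and is isotopic to the identity in $M$. We can thus remove the obstruction and apply Lemma 3.5.

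(iv) Cut the disc along an edge path into discs $\alpha_1,\alpha_2$, and blow up this path. Both $\langle\alpha,\alpha\rangle$ and $\langle\alpha_1,\alpha_1\rangle+\langle\alpha_2,\alpha_2\rangle$ then consist of the same two slit doubles, joined by an annulus that maps into the path. Apply Lemma 3.5 and induction. ∎

By (i), these relations persist when further bubbles are attached, and they can be applied inside a bubble. Combining (ii) and (iii), with $\beta=\alpha$, we obtain the following estimate. If $p'$ arises from $p$ by successive replacements $\alpha_i\to\alpha_i'$, then
$$d_{\rm PL}(p,p')\le C\Big(\sum_i\big(A_{\alpha_i}+A_{\alpha_i'}\big)\Big)^{1/2}.\tag{3.2}$$
This is too weak for long sequences of replacements. We improve it by reusing the bubbles.

### 3.2. Reusing bubbles on a lattice

Fix an integer $K\ge4$. In this subsection, constants depend only on $K$. Let $\mathcal R$ be the simplicial complex whose simplices are the subsets of $\mathbb Z^3$ of $\ell^\infty$-diameter at most $K$. A *lattice surface* is a simplicial map from a triangulation of $M$, or of $S^2$, to $\mathcal R$. We regard it as a PL map into $\mathbb R^3$.

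Up to translation, $\mathcal R$ has finitely many oriented $2$-simplices, which we call *types*. Let $\mathbf n(p)$ be the vector that counts the triangles of $p$ of each type. Opposite orientations are counted separately, and triangles with a repeated vertex are not counted.

**Proposition 3.7.** *Let $s\ge1$, and let $p_0,\dots,p_m$ be lattice surfaces with*
$$|\mathbf n(p_j)-\mathbf n(p_0)|_\infty\le s,\qquad|V_{p_j}-V_{p_0}|\le s^{3/2}.$$
*Suppose that each $p_{j+1}$ arises from $p_j$ by replacing a disc with at most $s$ triangles by another such disc. Then $d_{\rm PL}(p_0,p_m)\le C\sqrt s$, independently of $m$.*

*Proof.* Let $\mathbf D$ be the sum of one doubled triangle for each unoriented type, so that $\mathbf n(\mathbf D)=\mathbf 1$. For lattice surfaces with bubbles, write $Y\Rightarrow_rY'$ if
$$Y+r\mathbf D\approx Y'+Z,$$
where $Z$ is a sum of doubled triangles and both sides have the same vector $\mathbf n$.

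The vector $\mathbf n(Z)$ determines $Z$. This gives the following rule, for integers $r$:
$$Y_i\Rightarrow_rY_{i+1}\ \text{ and }\ \mathbf n(Y_i)\le\mathbf n(Y_0)+r\mathbf 1\ \text{ for all }i\quad\text{imply}\quad Y_0\Rightarrow_{2r}Y_{\rm last}.\tag{3.3}$$
Indeed, starting from $Y_0+2r\mathbf D$, the remaining stock of doubles always contains $r\mathbf D$.

*Step 1: Elementary moves.* Map a tetrahedron to a simplex $\tau$ of $\mathcal R$, and split its boundary into discs $\alpha,\alpha'$. An *elementary move* replaces $\alpha$ by $\alpha'$. By Lemma 3.6(iii),
$$\langle\alpha,\alpha\rangle+\langle\alpha',\alpha'\rangle\approx\langle\alpha',\alpha\rangle+\langle\alpha,\alpha'\rangle.$$
So two opposite copies of the sphere $\partial\tau$ can be created from, or turned into, four doubled triangles. Using (iii) once more, an elementary move $p\to p'$ satisfies
$$p\Rightarrow_Cp'+\partial\tau,\tag{3.4}$$
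with the appropriate orientation of $\tau$. If $\tau$ has a repeated vertex, then $\partial\tau$ is equivalent to a doubled triangle or to a point, and it can be omitted.

A vertex can be moved to a new position by elementary moves that sweep once around its star, provided every triangle of the star spans a simplex with the new position. Meanwhile the number of triangles grows by at most two.

Any lattice sphere can be contracted in this way. Lower the vertices with maximal first coordinate by one unit, one at a time, and repeat until this coordinate is constant. Then do the same for the other two coordinates. All simplices that occur have diameter at most $K$. The same procedure contracts every finite subcomplex of $\mathcal R$, so $\mathcal R$ is contractible.

*Step 2: Relations between tetrahedra.* Let $C_k$ be the group of oriented $k$-chains of $\mathcal R$ modulo translations. It is free of finite rank. Define
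$$\Lambda:C_3\to C_2\times\tfrac16\mathbb Z,\qquad\Lambda(c)=(\partial c,\operatorname{vol}c).$$
For a lattice surface $Y$, let $\Lambda(Y)$ consist of its chain in $C_2$ and its volume. In (3.4) we then have $\Lambda(p)=\Lambda(p')+\Lambda(\tau)$.

For $c\in C_3$, let $T(c)$ be the corresponding sum of oriented tetrahedral spheres. By Step 1, $T(c)+T(c')$ and $T(c+c')$ can be converted into each other using $C|c'|$ copies of $\mathbf D$.

Since $\mathbb Z^3$ acts freely on the contractible complex $\mathcal R$, we have $H_3(C_*)=H_3(\mathbb Z^3)=\mathbb Z$. The volume vanishes on boundaries, and it equals one on the cycle given by a periodic triangulation of the unit cube. Hence $\ker\Lambda$ is generated by boundaries of $4$-simplices.

Let $\tau$ and $z$ span a $4$-simplex. Contracting $\partial\tau$ by moving its vertices to $z$ shows that $T(\tau)\Rightarrow_CT(z*\partial\tau)$. Consequently, for each $k\in\ker\Lambda$ there is an $r_k$ such that
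$$T(c)\Rightarrow_{r_k}T(c+k)\quad\text{for all }c.\tag{3.5}$$

*Step 3: Refining the sequence.* Suppose that $p_{j+1}$ replaces $\alpha$ by $\alpha'$. Grow the bubble $\langle\alpha',\alpha\rangle$ from a point by reversing its contraction. If necessary we insert a degenerate collar along its equator, so that it is a simplicial complex. Then pass to $p_{j+1}$, using $p_j+\langle\alpha',\alpha\rangle\Rightarrow_0p_{j+1}$, which follows from Lemma 3.6(iii) and (iv). The intermediate bubbles have $O(s)$ triangles, and hence volume $O(s^{3/2})$.

To compensate for the volume, we attach one more bubble. Triangulate $\partial[0,n]^3$ by halved unit squares, where $n$ is a sufficiently large constant times $\sqrt s$. Consider the lattice spheres
$$(x,y,z)\mapsto(x,y,\pm\min(z,k)),\qquad k=0,\dots,n.$$
Passing between them one vertex at a time changes the volume monotonically from $-n^3$ to $n^3$, in bounded steps. We start with $k=0$. After each move above, we adjust this bubble so that the total volume returns to within $C$ of $V_{p_0}$.

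We obtain a sequence $Y_i$ that begins with $p_0$ and ends with $p_m$, each with $O(s)$ additional triangles in bubbles, and that satisfies
$$|\mathbf n(Y_i)-\mathbf n(Y_0)|+|\Lambda(Y_i)-\Lambda(Y_0)|\le Cs.$$
Moreover $Y_i\Rightarrow_CY_{i+1}+T(\tau_i)$ and $\Lambda(Y_i)=\Lambda(Y_{i+1})+\Lambda(\tau_i)$, where $\tau_i$ is a tetrahedron or zero.

*Step 4: Conclusion.* The group $\Lambda(C_3)$ is free, so $\Lambda$ has a linear right inverse $\sigma$ on it. Put $c_i=\sigma(\Lambda(Y_0)-\Lambda(Y_i))$. Then $|c_i|\le Cs$, and
$$c_{i+1}-c_i-\tau_i=\sigma\Lambda(\tau_i)-\tau_i$$
lies in a fixed finite subset of $\ker\Lambda$. By (3.5),
$$Y_i+T(c_i)\Rightarrow_CY_{i+1}+T(c_{i+1}).$$
Now (3.3) gives $Y_0\Rightarrow_{Cs}Y_{\rm last}+T(c_{\rm last})$. Thus $p_0$ and $p_m$ become equivalent after attaching bubbles of total area $O(s)$. Lemma 3.6(ii) finishes the proof. ∎

### 3.3. From lattice surfaces to area measures

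An *$\eta$-chain* is a sequence of PL maps $Q_0,\dots,Q_m$ in which any two consecutive maps agree outside a disc on which both have area at most $\eta$.

**Lemma 3.8.** *Given $\mu,v$ and $\varepsilon>0$, there is $\eta>0$ such that $d_{\rm PL}(Q_0,Q_m)\le\varepsilon$ for every $\eta$-chain with $\|\mu_{Q_k}-\mu\|_*\le\eta$ and $|V_{Q_k}-v|\le\eta$ for all $k$.*

*Proof.* Let $l\ge2$ be a large integer and put $K=2l$. Choose a point $\nu_0\in S^2$ that is not an atom of $\mu$. Choose an oriented orthonormal frame $a(\nu),b(\nu)$ of $\nu^\perp$ that is continuous for $\nu\ne\nu_0$.

We may assume that all $Q_k$ are affine on one triangulation. Adding the same small generic map to all of them, we may also assume that they are nondegenerate and that their normals avoid a given null set.

For small $\delta>0$, cut each triangle with normal $\nu$ by the grid spanned by $l\delta a(\nu)$ and $l\delta b(\nu)$, with its squares halved. Use the same grid whenever the same triangle recurs. Subdivide every edge at all points where it is cut by one of these finitely many grids. Triangulate each piece that touches an edge by coning from an interior point, which produces $O(\delta^{-1})$ *boundary triangles*.

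Finally, round all vertices to $\delta\mathbb Z^3$. We obtain lattice surfaces $p_k$, scaled by $\delta$. The surfaces $p_k$ and $p_{k+1}$ agree outside the same disc as $Q_k$ and $Q_{k+1}$.

The type of a rounded grid triangle is determined by the position of its corner in $\mathbb R^3/\delta\mathbb Z^3$. By Weyl's criterion these positions equidistribute, unless $l\,j\cdot a$ and $l\,j\cdot b$ are integers for some $j\in\mathbb Z^3\setminus\{0\}$. In that case $l^2(|j|^2-(j\cdot\nu)^2)$ is an integer, which confines $\nu$ to a null set. Hence, as $\delta\to0$,
$$\delta^2\mathbf n(p_k)\longrightarrow\int\mathbf c\,d\mu_{Q_k},\qquad V_{p_k}\longrightarrow V_{Q_k},$$
where $\mathbf c$ is a bounded function that depends only on $l$ and the frame, and is continuous away from $\nu_0$. The map $m\mapsto\int\mathbf c\,dm$ is weakly continuous at $\mu$.

Given $\theta>0$, it follows that for small $\eta$, and then small $\delta$, Proposition 3.7 applies with $s=\theta\delta^{-2}$. Scaling back gives $d_{\rm PL}(p_0,p_m)\le C_l\sqrt\theta$.

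It remains to compare $Q_0$ with $p_0$, and likewise $Q_m$ with $p_m$. First round, along a straight path, the vertices that belong to no boundary triangle. The velocity has gradient at most $C/l$, so the cost is at most $CA_{Q_0}^{1/2}/l$ with an absolute constant. Then round the other vertices one at a time. This involves $O(\delta^{-1})$ triangles of area $O(\delta^2)$, each at most three times, so by (3.2) the cost is $O(\sqrt\delta)$. Now choose $l$, $\theta$, $\eta$ and $\delta$ in this order. ∎

**Lemma 3.9.** *Lemma 3.8 remains true if, for $0<k<m$, one only assumes $\mu_{Q_k}\preceq_\eta\mu$ in place of $\|\mu_{Q_k}-\mu\|_*\le\eta$.*

*Proof.* Again we take a common triangulation on which all maps are nondegenerate. A family $\pi=(\pi_i)$ of finite measures on $S^2$ is *admissible* for $Q$ if $\int x\,d\pi_i$ is the vector area $w_i$ of the $i$-th triangle. We write $\bar\pi=\sum_i\pi_i$. The *trivial* choice for $\pi_i$ is $|w_i|$ times the Dirac mass at the normal.

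Let $|\psi|\le1$. The function $w\mapsto\inf\{\int\psi\,dm:\ m\ge0,\ \int x\,dm=w\}$ is sublinear. It is either identically $-\infty$, or it is the support function of a set $L$ in the unit ball with $h_L\le\psi$. By the minimax theorem,
$$\inf_\pi\|\bar\pi-\mu\|_*\le\sup_L\Big(A_L(Q)-\int h_L\,d\mu\Big).$$
So each $Q_k$ has an admissible family $\pi^k$ with $\|\bar\pi^k-\mu\|_*\le2\eta$. For $k=0$ and $k=m$ we take the trivial family.

Each $\pi_i$ can be realized, up to an arbitrarily small error, by corrugating the triangle; compare [5]. Approximate $\pi_i$ by a finitely supported measure with the same barycenter that is not carried by a great circle and has no atom at $-w_i/|w_i|$. Add an atom of mass $|w_i|$ at this point and apply Minkowski's theorem. The resulting polytope has a base of area $|w_i|$ parallel to the triangle. Cover almost all of the triangle by tiny disjoint homothetic copies of the base, and replace each copy by the other faces of the corresponding polytope. The boundary of the triangle is unchanged, and the volume changes arbitrarily little.

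We now connect the corrugated maps. Let $D$ be the disc outside which $Q_k$ and $Q_{k+1}$ agree. Define $\pi'$ to be trivial on $D$ and equal to $\pi^k$ elsewhere. The measure $\sum_{i\subset D}\pi_i^k$ has barycenter of norm at most $\eta$. Center it by adding one atom, and add the result to $\pi_i'$ for one triangle outside $D$. The family $\pi'$ now makes sense for both $Q_k$ and $Q_{k+1}$, and in both cases $\|\bar\pi'-\mu\|_*\le C\eta$. Passing from $(Q_k,\pi')$ to $(Q_{k+1},\pi')$ is a single step of an $\eta$-chain.

To pass between two admissible families for the same map, divide each triangle into $n^2$ congruent pieces and corrugate the pieces separately. Switch the first piece of every triangle, then the second piece of every triangle, and so on. For large $n$ each switch involves little area, and the area measure stays close to the segment between the two totals.

Altogether we obtain a $C\eta$-chain from $Q_0$ to $Q_m$ to which Lemma 3.8 applies. ∎

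### 3.4. Return to smooth immersions

The PL paths above contain branch points. A smooth immersion can follow them only by forming thin curls along some edges, and these curls have to be removed at the end.

**Proposition 3.10.** *Let $f,g\in\operatorname{Imm}$ be regularly homotopic, and let $Q_j,Q_j'$ be their PL interpolants on successive midpoint subdivisions. Then*
$$\operatorname{dist}(f,g)\le\liminf_{j\to\infty}d_{\rm PL}(Q_j,Q_j').$$

*Proof. Step 1: Smoothings.* Let $P$ be nondegenerate. Make the triangles of $M$ equilateral and use the associated conformal smooth structure. We identify it with the given one by a diffeomorphism isotopic to the identity. A *smoothing* of $P$ is a family of immersions $F^\epsilon$, with $\epsilon=1/n\to0$, of the following form.

- In a disc of radius $R\epsilon$ around each vertex $z$, we have $F^\epsilon=P(z)+\epsilon\,\Sigma_z(\cdot/\epsilon)$.
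- In the rest of a strip of half-width $r\epsilon$ around each edge $\{y=0\}$, we have $F^\epsilon(x,y)=b+xe+\epsilon\,\beta(y/\epsilon)$. Here $e$ is the edge vector of $P$, and $\beta'$ is nowhere parallel to $e$.
- Elsewhere, $F^\epsilon=P$.

The constants $r,R$, the caps $\Sigma_z$ and the curves $\beta$ do not depend on $\epsilon$. As an unparametrized surface, a smoothing consists of flat pieces, cylinders over scaled curves, and scaled caps. Up to diffeomorphisms isotopic to the identity, it therefore remains a smoothing after subdividing or reparametrizing $P$. For two smoothings we write $\operatorname{dist}(F,F')=\limsup_{\epsilon\to0}\operatorname{dist}(F^\epsilon,F'^\epsilon)$.

A smoothing can be *transported* along any piecewise linear path $P_t$ of nondegenerate maps. One applies the covering homotopy property first to the curves and then to the caps. On the strips and discs the gradient of the velocity is bounded uniformly in $\epsilon$, and their area is $O(\epsilon)$. So the length of $F_t^\epsilon$ tends to the length of $P_t$.

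Let $F,F'$ be smoothings of the same $P$. Project the two curves of each edge along $e$, and take the difference of their rotation numbers modulo two. This defines a $1$-chain $z(F,F')$ with coefficients in $\mathbb Z/2$. It is the difference, in $\pi_1SO(3)$, between the frames of $F$ and $F'$ along arcs crossing the edges. Three properties follow.

- The chain $z(F,F')$ is a cycle, and it is a boundary if $F$ and $F'$ are regularly homotopic.
- It is preserved under transport.
- Given $F$, every cycle occurs, because curls can be inserted along it and the caps can then be filled in.

For a set $E$ of triangles, define
$$\Delta_P(E)=\sup\{\operatorname{dist}(F,F'):\ z(F,F')=\partial E\}.$$
This is subadditive under symmetric differences of sets. Along a path it changes by at most twice the length. Our aim is to show that $\Delta_P(E)=0$.

*Step 2: We have $\Delta_P(E)\le C\operatorname{area}(P|_E)^{1/2}$, with an absolute constant.* By Smale–Hirsch, applied to immersions $T^2\to T^2\times\mathbb R$, there is a doubly periodic regular homotopy from the standard plane to itself along which the frame traces the nontrivial loop in $SO(3)$.

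Every plane lattice is contained in a lattice of uniformly bounded shape. So each triangle in $E$ carries such a homotopy that is periodic under its edge vectors times $\epsilon$, and for which the velocity gradient and the area distortion are bounded by an absolute constant. On the other triangles we use the constant homotopy.

Next extend the homotopy periodically over each edge strip, starting at $F$ and ending at $F'$. Modulo the period the strip is an annulus. The only obstruction lies in $\pi_1SO(3)$, and it is the coefficient of the edge in $z(F,F')-\partial E=0$. Finally extend over the vertex discs, where there is no obstruction because $\pi_2SO(3)=0$.

After rescaling by $1/\epsilon$, these extensions can be chosen independently of $\epsilon$. Their contribution to the squared speed is therefore $O(\epsilon)$, and the estimate follows.

By the proof of Lemma 3.3, $\Delta$ now extends continuously to degenerate maps. The extension ignores triangles of zero area.

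*Step 3: We have $\Delta_p(E)=0$ if $E$ is a bubble.* Let $U$ be the annulus around $E$ on which $p$ is constant, and let $\varphi$ be a Dehn twist supported in the interior of $U$. Put $P=p+\kappa w$, with $w$ generic and $\kappa$ small. By general position, $w$ can be joined to $w\circ\varphi$ by a nondegenerate path supported in $U$. Hence $P$ is joined to $P\circ\varphi$ by a path of length $O(\kappa)$.

Transport a smoothing $F$ along this path, keeping it fixed outside $U$, and reparametrize by $\varphi^{-1}$. We get a smoothing $F'$ of $P$ with $\operatorname{dist}(F,F')=O(\kappa)$.

The twist is isotopic to the identity through a full rotation of the disc $E$. It therefore changes the frame along an arc crossing $U$ by the generator of $\pi_1SO(3)$. So $z(F,F')=\partial(E+E')$ for some $E'\subset U$. By Step 2, $\Delta_P(E)=O(\kappa)$.

*Step 4: We have $\Delta_Q(E)=0$ for every nondegenerate $Q$ and every $E$.* Divide each triangle into $n^2$ congruent pieces. Up to translation the number of different pieces is bounded independently of $n$. Attach one double of each, and call the result $p$. The bubbles have total area $O(n^{-2})$.

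Let $\alpha\subset E$ be a piece, and let $\langle\alpha',\beta\rangle$ be the matching double. The exchange in Lemma 3.6(iii) turns $\alpha\cup\beta$ into a bubble. The paths in its proof move the three discs, and the rest of the surface, only by translations and arbitrarily small perturbations. So Step 3 gives $\Delta_p(\alpha\cup\beta)=0$.

Summing over $\alpha$ yields $\Delta_p(E+E')=0$ for some $E'$ contained in the bubbles. Step 2 and Lemma 3.6(ii) then give $\Delta_Q(E)=O(1/n)$.

*Step 5: Conclusion.* We have $Q_j\to f$ in $W^{1,\infty}$. Locally $Q_j$ is a graph of small slope over a tangent plane of $f$, and smoothing these graphs gives a smoothing $F$ of $Q_j$. Up to a diffeomorphism isotopic to the identity, $F^\epsilon$ is a normal graph over $f$ whose $C^1$ norm tends to zero as $\epsilon\to0$ and $j\to\infty$. It is thus regularly homotopic to $f$, and at distance $o(1)$ from it. Choose a smoothing $\tilde F$ of $Q_j'$ in the same way.

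Transport $F$ along an almost shortest path to a smoothing $F'$ of $Q_j'$. All reparametrizations used are isotopic to the identity, so $F'$ and $\tilde F$ are regularly homotopic. Hence $z(F',\tilde F)$ is a boundary, and $\operatorname{dist}(F',\tilde F)=0$ by Step 4. ∎

### 3.5. Proof of the characterization and first consequences

*Proof of Proposition 3.2.* On a fine midpoint subdivision, the interpolants of $f_t$ are close to $f_t$ in $W^{1,\infty}$, uniformly in $t$, and all stars have small area. Take small time steps and move the vertices one at a time. This gives a chain as in Lemma 3.9, with $2\eta$ in place of $\eta$, between the interpolants of $f$ and $g$. Apply Proposition 3.10. ∎

*Proof of Theorem 3.1.* Lemma 2.1 shows that (a) implies (b). Since $\operatorname{WFR}$ and $\|\cdot\|_*$ define the same topology, (b) implies (c). Proposition 3.2 shows that (c) implies (a). ∎

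**Corollary 3.11.** *Let $f,g\in\operatorname{Imm}$ be regularly homotopic with $\mu_f=\mu_g$. Then $\operatorname{dist}_G(f,g)=0$ for every elastic metric in each of the following cases:*

*(i) $f$ and $g$ are joined by a smooth path with constant SRNF;*

*(ii) $V_f=V_g=0$;*

*(iii) $V_f=V_g$, and $f-g$ is everywhere parallel to a fixed vector.*

*Proof.* In case (i), $\omega_{f_t}$ is constant. So $\frac d{dt}V_{f_t}$ equals both $\int\dot f\cdot\omega$ and $\frac13\int\dot f\cdot\omega$, and hence vanishes. In case (ii), scale $f$ down to a point and scale $g$ up again. In case (iii), both $\omega$ and $V$ are affine along the segment from $f$ to $g$, so every $A_L$ is convex along it. Thus condition (c) holds in all three cases. ∎

## 4. The classification of star-shaped surfaces

We call a smooth surface *star-shaped* if, up to translation and reparametrization, it has the form $x\mapsto\rho(x)x$ with $x\in S^2$ and $\rho>0$ smooth. For these surfaces the two invariants are complete.

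**Theorem 4.1.** *Let $G$ be an elastic metric with positive weights. Two star-shaped surfaces satisfy*
$$\operatorname{dist}_G(f,g)=0\quad\Longleftrightarrow\quad\mu_f=\mu_g\ \text{ and }\ V_f=V_g .$$
*More generally, let $f_i,g_i$ be star-shaped and suppose that $(\mu_{f_i},V_{f_i})$ and $(\mu_{g_i},V_{g_i})$ converge to the same limit. Then $\operatorname{dist}_G(f_i,g_i)\to0$, and this holds for all nonnegative weights.*

In particular, every sequence of star-shaped surfaces of bounded area has a Cauchy subsequence.

For the proof we need to show that the volume has no spurious local maxima under constraints on the anisotropic areas. We use the variable $w=\rho^2$, as in Lutwak's radial Blaschke addition [17]. The vector area form is then $wx-\frac12\nabla w$, which is linear in $w$, and $V(w)=\frac13\int w^{3/2}$ is convex.

Let $L$ contain $0$ in its interior. For $0\le w\in BV(S^2)$ define
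$$A_L(w)=\sup\Big\{\tfrac12\int w\operatorname{div}_{S^2}\psi:\ \psi\in C^1(S^2,L)\Big\}.$$
This functional is convex, homogeneous and lower semicontinuous, and it controls the $BV$ norm. By averaging over small rotations and adding small constants, we can approximate $w$ in $L^{3/2}$ by smooth positive functions in such a way that every $A_L$ converges.

For a set $F$ of finite perimeter and volume, put $w_F(x)=\int_0^\infty2r\,1_F(rx)\,dr$. The divergence theorem, applied to $\psi(y/|y|)$, gives
$$A_L(w_F)\le A_L(F).\tag{4.1}$$
By approximation, equality holds if $F$ is star-shaped with respect to $0$. We identify such sets with their functions $w$.

Fix smooth, uniformly convex bodies $L_1,\dots,L_k$ with $0$ in their interiors, numbers $a_j>0$, and an exponent $r>1$. Put
$$J(w)=\Big(\sum_j\big(A_{L_j}(w)/a_j\big)^r\Big)^{1/r},\qquad\mathcal W=\{w\ge0:\ J(w)\le J_0\},$$
where $J_0>0$. The set $\mathcal W$ is convex, and it is compact in $L^{3/2}(S^2)$.

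**Lemma 4.2.** *Every local maximizer of $V$ on $\mathcal W$ is a convex body and a global maximizer. Any two of them are translates of each other.*

*Proof.* Let $w=\rho^2$ be a local maximizer, and let $\Omega$ be the corresponding set. By scaling, $J(w)=J_0$. Let $c_j>0$ be the partial derivatives of $J$ with respect to the numbers $A_{L_j}$ at $w$, and put
$$L=\sum_jc_jL_j,\qquad\lambda=\frac{2A_L(w)}{3V(w)}.$$
By convexity and homogeneity, $J\ge A_L$, with equality at $w$.

Suppose that $w_t\to w$ along a sequence $t\downarrow0$, with
$$A_{L_j}(w_t)\le A_{L_j}(w)+tb_j+o(t),\qquad V(w_t)\ge V(w)+tb+o(t).$$
Rescaling $w_t$ into $\mathcal W$ and using local maximality, we find
$$\sum_jc_jb_j\ge\lambda b.\tag{4.2}$$

*Step 1: Regularity.* Apply (4.2) to $(1-t)w+tw'$. This gives $A_L(w')\ge\frac\lambda2\int\rho w'$ for all $w'\ge0$, with equality at $w$. By (4.1), $\Omega$ minimizes
$$F\longmapsto A_L(F)-\lambda\int_F\frac{\rho(y/|y|)}{|y|}\,dy\tag{4.3}$$
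among all sets.

Put $m(t)=|\Omega\setminus B_t|$ and compare $\Omega$ with $\Omega\cap B_t$. The second term of (4.3) changes by at most $\frac32\lambda m(t)$. The isoperimetric inequality then gives $m^{2/3}\le C(|m'|+m)$. So $m$ vanishes for large $t$, and $\rho$ is bounded.

It follows that the sets $\Omega/t$ satisfy the hypothesis of the regularity theorem in a fixed annulus, with $\Lambda$ independent of $t$. Thus $\Sigma=\partial\Omega\setminus\{0\}$ is a $C^{1,\alpha}$ surface. Its anisotropic mean curvature is bounded by $C/|y|$, so it is locally of class $W^{2,p}$ for all finite $p$.

Let $\nu$ be the outer normal, and put
$$\xi=\nabla h_L(\nu),\qquad S=d\xi,\qquad H=\operatorname{tr}S,\qquad u=y\cdot\nu\ge0 .$$
The endomorphism $S$ of $T\Sigma$ is diagonalizable over $\mathbb R$. The scale invariant estimates give
$$\operatorname{area}(\Sigma\cap B_t)\le Ct^2,\qquad\int_{\Sigma\cap(B_{2t}\setminus B_t)}|S|^2\le C.\tag{4.4}$$
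Where $u>0$, the surface is locally the radial graph of $\rho$, and the weight in (4.3) equals one on it. Hence $H=\lambda$ on $\{u>0\}$.

*Step 2: Parallel sets.* The sets $\Omega_t=\overline\Omega+tL$ are star-shaped, and $V(\Omega_t)\ge V(\Omega)+tA_L(\Omega)+o(t)$.

Outside a ball $B_{Ct}$, every point of the reduced boundary of $\Omega_t$ has the form $y+t\xi(y)$ with $|y|\ge t$, and its normal is $\nu(y)$. Inside that ball the boundary has area $O(t^2)$, because $\Omega_t$ is a union of translates of $tL$. We have $|\det(I+tS)|\le1+tH+Ct^2|S|^2$. The area formula and (4.4) now yield
$$A_{L_j}(\Omega_t)\le A_{L_j}(\Omega)+t\int_\Sigma h_{L_j}(\nu)H+O(t^2|\log t|).$$
By (4.2), $\int h_L(\nu)H\ge\lambda A_L(\Omega)$.

Next apply Stokes' theorem to the one-form $\det(y,\xi,d\xi)$. By (4.4), cutting off near the origin produces no error in the limit. We obtain the Minkowski formula $\int h_L(\nu)H=2\int u\det S$, compare [11]. As in Jellett's classical argument [13a],
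$$\lambda A_L(\Omega)\le2\int u\det S\le\frac12\int uH^2=\frac{\lambda^2}2\cdot3V(\Omega)=\lambda A_L(\Omega).$$
Equality forces $S=\frac\lambda2I$ on $\{u>0\}$.

Each component of $\{u>0\}$ is therefore an open subset of $\partial W$, for some translate $W$ of $\frac2\lambda L$. It is also closed in the connected cap $\{y\in\partial W:y\cdot\nu>0\}$, so it equals this cap. The cone from $0$ over the cap is the convex body $C_W=\operatorname{conv}(\{0\}\cup W)$.

These bodies have disjoint interiors and volume at least $|\frac2\lambda L|$. Since $\int u=3V(\Omega)$, they fill $\Omega$ up to a null set. So there are finitely many of them, and $w=\sum w_{C_W}$. Two of them meet at most in a segment, so their anisotropic areas add up.

*Step 3: There is only one body, and it equals $W$.* Every tangent plane of $C_W$ supports $W$, and hence $A_L(C_W)=\frac32\lambda|C_W|$.

Suppose that $0\notin W$. Replace $W$ by $W-tz$, where $z$ is an interior point of $W$. The volume of $C_{W-tz}$ is convex in $t$ and is strictly smaller at $t=1$ than at $t=0$. Its right derivative $b$ at $0$ is therefore negative. Its anisotropic areas are Lipschitz in $t$, and $A_L$ has derivative $\frac32\lambda b$.

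Add the functions of the other bodies to $w_{C_{W-tz}}$. The functionals $A_{L_j}$ are subadditive and $V$ is superadditive, so (4.2) gives $\frac32\lambda b\ge\lambda b$. This is a contradiction. Thus every $W$ contains $0$.

If there were two such bodies, with functions $w_1$ and $w_2$, we could replace $w_1+w_2$ by $(1+t)w_1+(1-t)w_2$. This would increase no $A_{L_j}$, and it would strictly increase $V$. Hence $\Omega$ is a translate of $\frac2\lambda L$.

Finally, every $w'\in\mathcal W$ satisfies $A_L(w')\le J(w')\le A_L(w)$. Wulff's theorem gives $V(w')\le V(w)$, with equality only for translates of $\Omega$. ∎

*Proof of Theorem 4.1.* By Lemma 2.1, distance zero implies that the invariants agree. It remains to prove the statement about sequences. Let $(\mu,v)$ be the common limit. Radial graphs are regularly homotopic to each other, so we only have to find the paths required in Proposition 3.2. If $v=0$, we scale $f_i$ down to a point and scale $g_i$ up again.

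Let $v>0$ and $0<\eta<\min(1,v/2)$. Choose $L_1,\dots,L_k$ in a fixed ball, with $L_1$ the unit ball, such that every compact convex subset of the unit ball has a translate within Hausdorff distance $\eta$ of some $L_j$. Put
$$a_j=\int h_{L_j}\,d\mu+\eta,\qquad J_0=1+\eta,$$
and choose $r$ with $k^{1/r}\le1+\eta$. Every smooth $w>0$ with $J(w)\le1+2\eta$ then has an area measure $m$ with $m\preceq_{C\eta}\mu$, where $C$ depends only on $\mu$. For large $i$, both $f_i$ and $g_i$ belong to
$$\mathcal U=\{w\in\mathcal W:\ V(w)>v-\eta\}.$$

The set $\mathcal U$ is relatively open in the compact convex set $\mathcal W$. Its components are therefore open and polygonally connected, and each of them contains a local maximizer of $V$. By Lemma 4.2, these maximizers are translates of a single convex body. The translates that contain $0$ form a connected subset of $\mathcal U$. Hence $\mathcal U$ is connected.

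Join $f_i$ to $g_i$ by a polygonal path in $\mathcal U$, and approximate its interior vertices by smooth positive functions. Along the resulting path we have $J\le1+2\eta$ and $V>v-2\eta$. Wherever the volume exceeds $v+\eta$, scale the surface down to this volume. For large $i$ this does not affect the endpoints. Since $\eta$ was arbitrary, Proposition 3.2 shows that $\operatorname{dist}(f_i,g_i)\to0$. ∎

## References

[1] M. Bauer, P. Harms, P. W. Michor, *Sobolev metrics on shape space of surfaces*, J. Geom. Mech. 3 (2011).

[2] M. Bauer, E. Hartman, E. Klassen, *The square root normal field distance and unbalanced optimal transport*, Appl. Math. Optim. 85 (2022).

[3] M. Bauer, E. Klassen, S. C. Preston, Z. Su, *A diffeomorphism-invariant metric on the space of vector-valued one-forms*, arXiv:1812.10867.

[4] E. Bombieri, *Regularity theory for almost minimal currents*, Arch. Rational Mech. Anal. 78 (1982).

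[5] D. Burago, S. Ivanov, *On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume*, Ann. of Math. 156 (2002).

[6] N. Cavallucci, Z. Su, *The metric completion of the space of vector-valued one-forms*, arXiv:2302.06840.

[7] H. Federer, W. H. Fleming, *Normal and integral currents*, Ann. of Math. 72 (1960).

[7a] G. De Philippis, F. Maggi, *Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law*, Arch. Rational Mech. Anal. 216 (2015).

[8] I. Fonseca, S. Müller, *A uniqueness proof for the Wulff theorem*, Proc. Roy. Soc. Edinburgh Sect. A 119 (1991).

[9] H. Hadwiger, *Vorlesungen über Inhalt, Oberfläche und Isoperimetrie*, Springer, 1957.

[10] E. Hartman, M. Bauer, E. Klassen, *Square Root Normal Fields for Lipschitz surfaces and the Wasserstein Fisher Rao metric*, arXiv preprint, 2023.

[11] Y. He, H. Li, *Integral formula of Minkowski type and new characterization of the Wulff shape*, arXiv:math/0703187.

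[12] M. W. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959).

[13] R. L. Jerrard, C. Maor, *Vanishing geodesic distance for right-invariant Sobolev metrics on diffeomorphism groups*, Ann. Global Anal. Geom. 55 (2019).

[13a] J. H. Jellett, *Sur la surface dont la courbure moyenne est constante*, J. Math. Pures Appl. 18 (1853).

[14] I. H. Jermyn, S. Kurtek, E. Klassen, A. Srivastava, *Elastic shape matching of parameterized surfaces using square root normal fields*, ECCV 2012.

[15] E. Klassen, P. W. Michor, *Closed surfaces with different shapes that are indistinguishable by the SRNF*, Arch. Math. (Brno) 56 (2020).

[16] M. Liero, A. Mielke, G. Savaré, *Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures*, Invent. Math. 211 (2018).

[17] E. Lutwak, *Intersection bodies and dual mixed volumes*, Adv. Math. 71 (1988).

[19] P. W. Michor, D. Mumford, *Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms*, Doc. Math. 10 (2005).

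[20] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[21] R. Schoen, L. Simon, F. J. Almgren, *Regularity and singularity estimates on hypersurfaces minimizing parametric elliptic variational integrals*, Acta Math. 139 (1977).

[23] S. Smale, *The classification of immersions of spheres in Euclidean spaces*, Ann. of Math. 69 (1959).

[24] Z. Su, M. Bauer, S. C. Preston, H. Laga, E. Klassen, *Shape analysis of surfaces using general elastic metrics*, J. Math. Imaging Vision 62 (2020).

[25] H. C. Wente, *An existence theorem for surfaces of constant mean curvature*, J. Math. Anal. Appl. 26 (1969).
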